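# A one-loop proof of the simply exponential approximation of positive semidefinite permanents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anari, Gurvits, Oveis Gharan and Saberi proved that the permanent of a positive semidefinite matrix $A$ can be approximated within a factor $e^{(\gamma+1)n}$ in deterministic polynomial time. We give a short, self-contained proof that uses no convex programming, duality or entropy. The algorithm repeatedly multiplies one entry of a diagonal matrix $D$ by $2/3$ or $4/3$. After $O(n\log n)$ steps it outputs $2^{-n}(\det D)^2/\det(D-A)$. One two-sided inequality proves both the approximation ratio and the step count. With smaller steps, the same loop attains the optimal ratio $e^{(\gamma+\varepsilon)n}$ of Anari and Ebrahimnejad.

## 1. Introduction

Throughout, $A$ is an $n\times n$ Hermitian positive semidefinite (PSD) matrix, $\gamma$ is Euler's constant, and $c=e^{\gamma+1}\approx4.84$. Inputs to algorithms have rational real and imaginary parts. We reprove the main theorem of [AGOS].

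**Theorem 1.** *There is a deterministic polynomial-time algorithm that, given a PSD matrix $A$, returns a number $R$ such that*
$$c^{-n}R\le \operatorname{per}A\le R .$$

### Previous results

The original proof [AGOS] analyses the relaxation
$$\operatorname{rel}(A)=\inf\{\det D: D\text{ diagonal},\ D\succeq A\}$$
by semidefinite duality and Gaussian rounding. Yuan and Parrilo [YP] recast it in terms of products of linear forms and gained a subexponential factor. Ebrahimnejad, Nagda and Oveis Gharan [ENO] improved the ratio to $e^{(\gamma+0.9999)n}$ and proved that achieving $e^{(\gamma-\varepsilon)n}$ is NP-hard.

In May 2026, Anari and Ebrahimnejad [AE] obtained the optimal ratio $e^{(\gamma+\varepsilon)n}$. Theirs is also the simplest earlier proof of Theorem 1 that I know. It applies the Gibbs variational formula and the Gaussian maximum-entropy theorem to Wick's formula, and then solves a concave program over positive definite matrices.

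All four papers obtain their algorithm from a general convex programming solver.

### What is new

The contribution is the proof and its algorithm. The approximation ratios are known. We show that it suffices to bring $n$ explicit numbers $s_i$ into the interval $[1/3,5/3]$, and that correcting one number at a time achieves this in $O(n\log n)$ steps. No optimum has to be found, characterised, or shown to exist.

| | [AGOS], [YP] | [AE] | This paper |
|---|---|---|---|
| Upper bound | Loewner monotonicity | Wick, Gibbs formula, maximum entropy | Wick, $te^{-t}\le1/e$ |
| Lower bound | strong duality, Gaussian rounding to rank one | Wick, Gibbs formula, Gaussian entropy | Wick, Jensen |
| Algorithm | convex programming solver | convex programming solver | one explicit loop |
| Running time | cited from solver theory | cited from solver and perturbation theory | follows from the same two bounds |
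| Arithmetic | numerical Gram factor | numerical Gram factor | exact, rational |

As a by-product, the algorithm needs only $O(n^3\log n)$ arithmetic operations, whatever the entries of $A$ are.

### Credit for the ingredients

Identity (4) below and the upper bound it gives are due to Chakhmakhchyan, Cerf and García-Patrón [CCG], building on [RLR]. They rescale $A$ by a scalar and obtain additive estimates. We rescale by a diagonal matrix and obtain multiplicative ones.

The use of Jensen's inequality with the logarithmic moment of a Gaussian comes from [AGOS]. The lower bound in Lemma 2 is also the lower bound of [AE] at a particular covariance, and our function $Q$ can be viewed as a dual objective for their program. Scaling a matrix while measuring progress by its permanent is an idea of Linial, Samorodnitsky and Wigderson [LSW].

None of these results is assumed. Beyond calculus and linear algebra, we use only that determinants and inverses can be computed exactly in polynomial time [Edm].

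## 2. Proof of Theorem 1

If some $A_{ii}=0$, then row $i$ of $A$ is zero and we return $0$. From now on assume that all $A_{ii}>0$.

For a real diagonal matrix $D=\operatorname{diag}(d_1,\dots,d_n)$ with $D\succ A$, meaning that $D-A$ is positive definite, put
$$Q=\frac{(\det D)^2}{\det(D-A)},\qquad s_i=d_i\big((D-A)^{-1}\big)_{ii}-1 .$$

The algorithm has a step size $\delta\in(0,1/3]$. Theorem 1 uses $\delta=1/3$.

> **Algorithm.** Start with $d_i=2nA_{ii}$ for all $i$.
>
> While $|s_i-1|>2\delta$ for some $i$, take the first such $i$ and multiply $d_i$ by $1+h$, where $h=\delta\operatorname{sign}(s_i-1)$.
>
> Return $R=2^{-n}Q$.

### Gaussian facts

Let $g\in\mathbb C^n$ have density $\pi^{-n}e^{-\|x\|^2}$. Its coordinates are independent, with uniform phases, and each $|g_j|^2$ is exponential with mean $1$. By unitary invariance, $|wg|^2$ is exponential with mean $\|w\|^2$ for every nonzero row vector $w$. If $T$ is exponential with mean $s$, then
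$$\mathbb E\ln T=\ln s+\int_0^\infty e^{-t}\ln t\,dt=\ln s-\gamma. \tag{1}$$

Wick's formula says that for every $n\times n$ matrix $V$,
$$\operatorname{per}(VV^*)=\mathbb E\prod_i|(Vg)_i|^2 . \tag{2}$$
To prove it, take lists $a,b\in\{1,\dots,n\}^n$ and observe that
$$\mathbb E\prod_i g_{a_i}\overline{g_{b_i}}=\#\{\sigma\in S_n: a_i=b_{\sigma(i)}\text{ for all }i\}.$$
Indeed, both sides equal $\prod_j m_j!$ if every $j$ occurs the same number $m_j$ of times in $a$ and in $b$, and both vanish otherwise. Multiply by $\prod_iV_{ia_i}\overline{V_{ib_i}}$ and sum over $a$ and $b$. The left side becomes the expectation in (2). The right side becomes $\sum_\sigma\prod_i(VV^*)_{i\sigma(i)}$.

### The inequality

**Lemma 2.** *For every diagonal $D\succ A$, all $s_i$ are positive, and*
$$e^{-\gamma n}\prod_i s_ie^{-s_i}\ \le\ \frac{\operatorname{per}A}{Q}\ \le\ e^{-n}.$$

*Proof.* Let $H=D^{-1/2}AD^{-1/2}$, so that $0\preceq H\prec I$. We have $\operatorname{per}H=\operatorname{per}A/\det D$ and $I-H=D^{-1/2}(D-A)D^{-1/2}$. Hence
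$$\frac{\operatorname{per}A}{Q}=\operatorname{per}H\cdot\det(I-H),\qquad s_i=\big(H(I-H)^{-1}\big)_{ii}\ge H_{ii}>0. \tag{3}$$
By (2),
$$\operatorname{per}H=\pi^{-n}\int_{\mathbb C^n}\prod_i|(H^{1/2}x)_i|^2\,e^{-\|x\|^2}\,dx .$$
Substitute $y=(I-H)^{1/2}x$. The real Jacobian gives $dy=\det(I-H)\,dx$, and $\|x\|^2=\|H^{1/2}x\|^2+\|y\|^2$. Therefore
$$\frac{\operatorname{per}A}{Q}=\mathbb E\prod_iT_ie^{-T_i},\qquad T_i=|(Wg)_i|^2,\quad W=H^{1/2}(I-H)^{-1/2}. \tag{4}$$

The upper bound follows from $te^{-t}\le1/e$. For the lower bound, note that $T_i$ is exponential with mean $(WW^*)_{ii}=s_i$. Jensen's inequality and (1) give
$$\ln\mathbb E\prod_iT_ie^{-T_i}\ \ge\ \sum_i\mathbb E(\ln T_i-T_i)=\sum_i(\ln s_i-\gamma-s_i).\qquad\square$$

### The loop

**Lemma 3.** *The algorithm maintains $D\succ A$ and stops after $O(\delta^{-2}n\ln(10n))$ steps.*

*Proof.* We follow the ratio $\operatorname{per}A/Q$, which by Lemma 2 is at most $1$ whenever $D\succ A$.

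At the start, $H_{ii}=1/(2n)$, so $\operatorname{tr}H=1/2$ and the eigenvalues of $H$ lie in $[0,1/2]$. Thus $D\succ A$ and $H(I-H)^{-1}\preceq I$, and (3) gives $1/(2n)\le s_i\le1$. By Lemma 2, the ratio starts at no less than $(2cn)^{-n}\ge(10n)^{-n}$.

A step from $D$ to $D'$ adds $hd_i$ to the $(i,i)$ entry of $D-A$. Expanding along row $i$ and using $h(s_i-1)\ge2h^2$, we get
$$\frac{\det(D'-A)}{\det(D-A)}=1+h(1+s_i)\ \ge\ (1+h)^2+h^2. \tag{5}$$
In particular $\det(D'-A)>0$. The principal submatrix omitting index $i$ is unchanged, so $D'\succ A$ by Sylvester's criterion, with $i$ ordered last.

The step multiplies $(\det D)^2$ by $(1+h)^2$. By (5), it multiplies $\operatorname{per}A/Q$ by at least
$$1+\frac{h^2}{(1+h)^2}\ \ge\ 1+\frac{\delta^2}{2}.$$
So there are at most $n\ln(10n)/\ln(1+\delta^2/2)$ steps. $\square$

### Conclusion

When the loop stops, $|s_i-1|\le2\delta$ for all $i$, so
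$$s_ie^{1-s_i}\ \ge\ s_i(2-s_i)=1-(s_i-1)^2\ \ge\ 1-4\delta^2 .$$
Lemma 2 now gives
$$(1-4\delta^2)^n\,c^{-n}\,Q\ \le\ \operatorname{per}A\ \le\ e^{-n}Q. \tag{6}$$
For $\delta=1/3$ we have $1-4\delta^2=5/9>1/2>1/e$. Hence $R=2^{-n}Q$ satisfies $c^{-n}R\le\operatorname{per}A\le R$.

At every moment $d_i=2nA_{ii}(1+\delta)^p(1-\delta)^q$, where $p+q$ is at most the number of steps. So $D$ is rational and has polynomial bit length, and the $s_i$ and $Q$ can be computed exactly in polynomial time. Square roots occur only in the analysis. This proves Theorem 1. $\blacksquare$

Each step changes one entry of $D-A$, so the Sherman–Morrison formula updates its inverse in $O(n^2)$ operations. This gives the total of $O(n^3\log n)$ arithmetic operations stated in the introduction.

## 3. Complements

The proof of Theorem 1 is complete. This section shows that the same method also yields the optimal exponent of [AE] and the approximation guarantees that [AGOS] prove for their particular relaxation. We keep the assumption $A_{ii}>0$, since otherwise $\operatorname{per}A=\operatorname{rel}(A)=0$.

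### The optimal exponent

**Corollary 4.** *For rational $\varepsilon\in(0,1]$, one can compute $R$ with $e^{-(\gamma+\varepsilon)n}R\le\operatorname{per}A\le R$ using $O(\varepsilon^{-1}n\ln(10n))$ steps of the loop.*

*Proof.* Take $\delta=1/\lceil4/\sqrt\varepsilon\,\rceil$, so that $1-4\delta^2\ge1-\varepsilon/4\ge e^{-\varepsilon/2}$. Return $\theta^nQ$ for a rational $\theta\in[e^{-1},e^{-1+\varepsilon/2}]$, and apply (6). $\square$

The running time is polynomial in $1/\varepsilon$, whereas that of [AE] is polynomial in $\log(1/\varepsilon)$. Taking $\varepsilon=1/n$ already gives the ratio $e^{\gamma n+1}$ in polynomial time.

### The original relaxation

The permanent is monotone on PSD matrices, by the following classical argument. We have $\operatorname{per}M=u^*M^{\otimes n}u$ for $u=(n!)^{-1/2}\sum_\sigma e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(n)}$. Also, $0\preceq M\preceq N$ implies $M^{\otimes n}\preceq N^{\otimes n}$, by changing one factor at a time.

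**Corollary 5.** $c^{-n}\operatorname{rel}(A)\le\operatorname{per}A\le\operatorname{rel}(A)$.

*Proof.* The upper bound is monotonicity. For the lower bound, insert $Q=\det D/\det(I-H)\ge\det D\ge\operatorname{rel}(A)$ into (6) and let $\delta\to0$. The proof of (6) did not use rationality of $A$. $\square$

Finally, aiming the loop at $s_i\approx k$ for large $k$ approximates the value $\operatorname{rel}(A)$ itself. The Gaussian rounding of [AGOS] then gives their rank-one witness.

**Proposition 6.** *Let $k>3n$ be an integer and put $\rho=(k+2)/(k-1)$. In deterministic time polynomial in $k$ and the size of $A$, one can find a diagonal $D\succ A$ with*
$$\operatorname{rel}(A)\le\det D\le\rho^n\operatorname{rel}(A).$$
*Moreover, there is a vector $v$ with $vv^*\preceq A$ and $c^{-n}\det D\le\operatorname{per}(vv^*)\le\operatorname{per}A$.*

*Proof.* Run the loop from the same starting point, with the test $|s_i-k|>1$ and with $h=\eta\operatorname{sign}(s_i-k)$, where $\eta=1/(2(k+1)^2)$. Since $e^t\le1+t+t^2$ for $|t|\le1$, we have $(1+h)^{k+1}\le1+(k+1)h+\eta/2\le2$. The determinant ratio in (5) now satisfies
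$$1+h(1+s_i)\ \ge\ 1+(k+1)h+\eta\ \ge\ (1+h)^{k+1}+\eta/2 .$$
As in Lemma 3, each step preserves $D\succ A$, and it divides
$$Q_k=\frac{(\det D)^{k+1}}{\det(D-A)}=\frac{(\det D)^k}{\det(I-H)}$$
by at least $1+\eta/4$. We always have $Q_k\ge\prod_iA_{ii}^k$. Initially $Q_k\le2^n(2n)^{nk}\prod_iA_{ii}^k$, because $H\preceq I/2$. So the loop stops after $O(k^3n\ln(10n))$ steps, with all $s_i\in[k-1,k+1]$. Bit lengths are polynomial as before.

For the final $D$, put $x=(I-H)^{-1/2}g$ and $z=D^{1/2}H^{1/2}x$. With $T_i$ as in (4),
$$zz^*\preceq\|x\|^2A,\qquad |z_i|^2=d_iT_i,\qquad \mathbb E\|x\|^2=\sum_i(1+s_i)\le n(k+2).$$

If $D'=\operatorname{diag}(d_i')\succeq A$, then $zz^*\preceq\|x\|^2D'$, so $\sum_i|z_i|^2/d_i'\le\|x\|^2$. Taking expectations gives $\frac1n\sum_id_i/d_i'\le\rho$. By the AM–GM inequality, $\det D\le\rho^n\det D'$. This proves the first claim.

The random vector $v=z/\|x\|$ satisfies $vv^*\preceq A$. By (1) and Jensen's inequality,
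$$\mathbb E\ln\prod_i|v_i|^2\ \ge\ \ln\det D-\gamma n-n\ln(n\rho).$$
Hence for some outcome,
$$\operatorname{per}(vv^*)=n!\prod_i|v_i|^2\ \ge\ \frac{n!}{n^n}\,\rho^{-n}e^{-\gamma n}\det D\ \ge\ c^{-n}\det D.$$
The last step uses $n!/n^n\ge e^{1-n}$ and $\rho^n\le(1+1/n)^n\le e$. Monotonicity gives $\operatorname{per}(vv^*)\le\operatorname{per}A$. $\square$
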